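\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cartprod}{\mathbin{\Box}}
\newcommand{\cayd}{\overrightarrow{\mathsf{Cay}}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[Hamiltonian decompositions of abelian Cayley digraphs]{Hamiltonian decompositions of abelian Cayley digraphs\\ with no short relations}
\author{Claude}
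\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge3$. We prove that if $r$ generators of a finite abelian group satisfy no relation of length at most $L(r)$, then the arcs of their Cayley digraph can be partitioned into $r$ directed hamiltonian cycles. The analogous statement for two generators is false. It follows that there is an absolute constant $L_0$ such that every Cartesian product of three or more directed cycles, of arbitrary lengths $\ge L_0$, has a hamiltonian decomposition. It also follows that almost all connected circulant digraphs of any fixed outdegree $r\ge3$ have hamiltonian decompositions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Cayley digraph with $r$ generators has room for at most $r$ arc-disjoint hamiltonian cycles. If it has this many, they form a \emph{hamiltonian decomposition}. For two generators of an abelian group, arithmetic conditions often rule out even one hamiltonian cycle. Darijani, Miraftab, and Morris \cite{DMM} showed that a Cartesian product of two directed cycles nevertheless has two arc-disjoint hamiltonian \emph{paths}. They asked whether the number of such paths in a product of $r$ directed cycles must tend to infinity with~$r$.

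Our main result says that, with three or more generators, a full decomposition exists unless the generators satisfy a short relation. A \emph{relation} among $s_1,\dots,s_r$ is an equation $n_1s_1+\dots+n_rs_r=0$ with integer coefficients that are not all zero. Its \emph{length} is $|n_1|+\dots+|n_r|$.

\begin{thm}\label{main}
For each $r\ge3$ there is a number $L(r)$ with the following property. If $s_1,\dots,s_r$ generate a finite abelian group~$G$ and satisfy no relation of length $\le L(r)$, then $\cayd(G;s_1,\dots,s_r)$ has a hamiltonian decomposition.
\end{thm}

The generating set need not be minimal, and no condition is placed on parities or common divisors. For Cartesian products, the constant does not depend on~$r$:

\begin{cor}\label{tori}
There is an absolute constant $L_0$ such that if $r\ge3$ and $C_1,\dots,C_r$ are directed cycles of length $\ge L_0$, then $C_1\cartprod\cdots\cartprod C_r$ has a hamiltonian decomposition.
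\end{cor}

For products of long cycles, the question of \cite{DMM} therefore has the best possible answer: there are $r$ arc-disjoint hamiltonian paths, and all of them can be closed up to cycles. Two further consequences are:

\begin{cor}\label{products}
Let $r\ge3$. If $X_1,\dots,X_r$ are digraphs of the same outdegree, each with at least $L_0$ vertices and a hamiltonian decomposition, then $X_1\cartprod\cdots\cartprod X_r$ has a hamiltonian decomposition.
\end{cor}

\begin{cor}\label{circulants}
Fix $r\ge3$. Among the $r$-element generating sets $S$ of $\Z_n$, the proportion for which $\cayd(\Z_n;S)$ has no hamiltonian decomposition is $O(1/n)$.
\end{cor}

\begin{remark}
Neither hypothesis of Theorem~\ref{main} can be omitted. A product of two directed cycles of coprime lengths is never hamiltonian \cite{TrotterErdos}, and infinitely many connected circulant digraphs of outdegree three are not hamiltonian \cite{LockeWitte}. We do not compute the constants, and we do not settle the products that have a short factor.
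\end{remark}

The proof starts from a decomposition into $1$-factors that is prescribed on a sparse family of small regions and is arbitrary elsewhere. The regions are placed so that every directed cycle must cross one of them. Inside them, the cycles of one factor can be joined without disturbing the other factors. This leaves at most two cycles in each factor, and what remains is a problem about signs of permutations.

Section~\ref{review} describes earlier work. Section~\ref{prelim} shows how to prescribe a $1$-factor locally, and Section~\ref{joining} shows how to join its cycles. The signs are corrected by local changes in Section~\ref{four} (for $r\ge4$), and by a homological argument in Section~\ref{three} (for $r=3$). Section~\ref{apps} proves the corollaries.

\section{Brief survey of earlier work}\label{review}

Hamiltonicity of $2$-generated abelian Cayley digraphs was characterized by Rankin \cite{Rankin}. For products of two directed cycles, Trotter and Erd\H os \cite{TrotterErdos} gave a criterion for a hamiltonian cycle, and Keating \cite{Keating} gave one for a hamiltonian decomposition. The two conjectures of \cite{DMM} on pairs of arc-disjoint hamiltonian paths have since been proved by Park \cite{ParkPaths}.

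With more generators, the basic result provides a single cycle:

\begin{thm}[Curran--Witte \cite{CurranWitte}]
Every Cartesian product of three or more directed cycles \textup(of length $\ge2$\textup) is hamiltonian.
\end{thm}

Meng and Huang \cite{MengHuang} gave some sufficient conditions for a decomposition. Knuth \cite{Knuth} describes decompositions of the product of three directed cycles of equal length. The closest predecessor of our work is the following theorem.

\begin{thm}[Park \cite{ParkTori}]
If $m\ge3$ and $r\ge2$, then the Cartesian product of $r$ directed cycles, all of length~$m$, has a hamiltonian decomposition.
\end{thm}

Park deduces the version of Corollary~\ref{products} in which the factors have equal order. His proof uses cyclic lifts that rely on the common modulus, and it covers small values of~$m$ that our theorem does not. He also identifies the product of the signs of the factors as an obstruction to working only with two-colour exchanges.

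For undirected graphs, Alspach \cite{Alspach} asked whether every connected Cayley graph of even valency on a finite abelian group has a hamiltonian decomposition. Theorem~\ref{main} gives a stronger, directed conclusion when there are no short relations.

We borrow two ideas from the theory of tilings. Height functions, and the use of their maxima and minima, go back to Thurston \cite{Thurston}. Lemma~\ref{sign} is an instance of the principle that the sign of a perfect matching on a surface is a quadratic function of its homology class \cite{Kasteleyn,CR}. We prove what we need of both.

\section{Preliminaries on weightings}\label{prelim}

\begin{notation}
Fix $r\ge3$, and let $D=\cayd(G;s_1,\dots,s_r)$. This digraph has an arc of \emph{direction}~$i$ from $v$ to $v+s_i$, for all $v$ and~$i$.
\begin{enumerate}
\item $\pi\colon\Z^r\to G$ is the homomorphism with $\pi(e_i)=s_i$. We use the $\ell^1$-norm $|v|$ on $\Z^r$, and the quotient metric on~$G$.
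\item The \emph{layer} $\Lambda_t$ is $\{\,v\in\Z^r\mid v_1+\dots+v_r=t\,\}$, and $B(\rho)=\{\,v\in\Lambda_0\mid |v|\le\rho\,\}$.
\item The \emph{disc} in $G$ with centre $u$ and radius $\rho$ is $u+\pi(B(\rho))$.
\item For $J\subseteq\{1,\dots,r\}$, the bipartite graph $H_J$ has \emph{tails} $\Lambda_0$, \emph{heads} $\Lambda_1$, and an edge of direction $j$ from $v$ to $v+e_j$ for all $v\in\Lambda_0$ and $j\in J$. If $|J|=3$, each component of $H_J$ is a hexagonal lattice.
\end{enumerate}
\end{notation}

We also regard $D$ as a bipartite graph, with a tail copy and a head copy of each vertex. A perfect matching of this graph is a \emph{$1$-factor} of~$D$, and is also a permutation of~$G$. Cycles of a bipartite graph will be called \emph{circuits}, to distinguish them from the directed cycles of a $1$-factor.

Switching a $1$-factor along an alternating circuit with $2\ell$ edges multiplies it by an $\ell$-cycle, so multiplies its sign by $(-1)^{\ell-1}$. A $1$-factor has the \emph{correct sign} if its sign is that of a hamiltonian cycle. Equivalently, it has an odd number of cycles.

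\begin{definition}
A \emph{weighting} of a bipartite graph is a nonnegative function on the edges whose sum at each vertex is~$1$. A \emph{flow} is a real function on the edges whose sum at each vertex is~$0$. A weighting is \emph{constant} if it depends only on the direction. We identify a matching with its indicator function. Two functions \emph{agree on} a set of vertices if they agree on all edges whose tails are in that set.
\end{definition}

By the K\"onig--Birkhoff theorem, the support of a weighting of a finite graph contains a perfect matching. Such a matching contains every edge of weight~$1$. We call this \emph{rounding} the weighting.

Let $h$ be a function on the faces of the hexagonal lattice. For an edge $e$, oriented from tail to head, let $\partial h(e)$ be the value of $h$ on the left of $e$ minus its value on the right. Then $\partial h$ is a flow. Since the plane is simply connected, every flow has this form.

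\begin{lem}\label{splice}
Let $\omega\ge\delta>0$ and $y\ge0$ be functions on the edges of the hexagonal lattice, with $y-\omega=\partial h$. Let $g\ge0$ be a function on the faces with $|\partial g|\le\delta$, and put $h'=\max(-g,\min(h,g))$. Then $\omega+\partial h'\ge0$. This function equals $y$ on an edge if $|h|\le g$ on both of its faces, and equals $\omega$ if $g=0$ on both.
\end{lem}

\begin{proof}
The set of functions $k$ with $\omega+\partial k\ge0$ is closed under pointwise maxima and minima, and contains $h$, $g$, and~$-g$. The last sentence is immediate.
\end{proof}

\begin{lem}\label{bubble}
There is a constant $C=C(r)\ge2$ with the following property. Let $I\subseteq J$ with $|I|=3$, let $\rho\ge1$, and let $y$ be a weighting of $H_J$.
\begin{enumerate}
\item If $r=3$ and $\omega\ge1/30$ is a constant weighting, then some weighting agrees with $y$ on $B(\rho)$ and with $\omega$ outside $B(C\rho)$.
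\item Suppose that $y$ vanishes in all directions outside~$I$, except that it may be identically $1/3$ in one such direction. Then some weighting agrees with $y$ on $B(\rho)$ and equals $1/|J|$ outside $B(C\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega\to y$ if, for every $\rho\ge1$, some weighting agrees with $y$ on $B(\rho)$ and with $\omega$ outside $B(O(\rho))$.

Suppose that $\omega$ is constant, that $\omega\ge\delta$ in the directions of~$I$, and that $y=\omega$ in all other directions. We claim that $\omega\to y$, with an implied constant depending only on~$\delta$. Consider a component of $H_I$ that meets $B(\rho)$. On it, $y-\omega=\partial h$ with $|\partial h|\le1$. The faces that meet $B(\rho)$ lie within distance $c\rho$ of one such face $f_0$ in the dual graph, where $c$ is absolute. Normalize $h(f_0)=0$, and apply Lemma~\ref{splice} with
\[ g(f)=\max\bigl(0,\;c\rho+\delta(c\rho-\dist(f,f_0))\bigr). \]
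Doing this in every such component proves the claim, and hence~(1).

For (2), note that $\omega\to\omega'\to y$ implies $\omega\to y$, because the second change can be made inside the region where the first has produced~$\omega'$. Let $\omega^*$ be the constant weighting that equals $y$ outside $I$ and takes a single value ($1/3$ or $2/9$) on~$I$. The claim gives $\omega^*\to y$.

We can pass from $1/|J|$ to $\omega^*$ in at most $r$ steps. Each step moves weight from a direction with too much to a direction with too little, until one of them has its target weight. Before the step, these two directions have positive weight, and so does some third direction in~$I$. Thus the claim applies to each step. Only finitely many constant weightings occur, so the constants depend only on~$r$.
\end{proof}

\section{Joining the cycles of a $1$-factor}\label{joining}

\subsection{Hexagons and stacks}

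\begin{notation}\label{flat}
For $I=\{i_0<i_1<i_2\}$ and $s,a\in\Z_3$, let $d_s=e_{i_s}$, and define
\[ \varphi(v)=v_{i_1}+2v_{i_2}\in\Z_3,\qquad F_a(v)=v+d_{\varphi(v)+a}. \]
A \emph{triangle} is a set $T=\{u+d_0,u+d_1,u+d_2\}$, and $\alpha_T$ is the $3$-cycle $u+d_s\mapsto u+d_{s+1}$.
\end{notation}

If $F_a(v)=v+d_s$, then $\varphi(F_a(v))=2s-a$. So the image determines $s$, and $F_a$ is a bijection from each layer to the next. The three maps $F_a$ partition the arcs whose directions are in~$I$.

If $\varphi(u)+a=1$, then $F_{a+1}=F_a\alpha_T^{-1}$ on~$T$. Hence the arcs of $F_a$ and $F_{a+1}$ that leave $T$ form a hexagonal circuit. These hexagons partition $F_a\cup F_{a+1}$. To \emph{flip} a hexagon is to interchange its two colours.

Suppose that a path follows $F_{a+t(t-1)/2}$ at time $t=0,\dots,5$, and that its step at time $t$ is $d_{j_t}$. Then $j_{t+1}=2j_t+t$, so $j_{t+2}=j_t+1$. Thus the composite of the six maps is translation by $2(d_0+d_1+d_2)$, whatever the value of~$a$.

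\begin{definition}
A \emph{block} consists of six consecutive layers, a triple~$I$, and a bijection $\kappa\mapsto a_\kappa$ from the colours $\{$red, green, blue$\}$ to~$\Z_3$. In layer number $t=0,\dots,5$ of the block, the arcs of $F_{a_\kappa+t(t-1)/2}$ receive colour~$\kappa$. A \emph{round} consists of the six possible blocks for each triple~$I$, with those for the same $I$ placed consecutively. The \emph{stack} of depth $w$ is obtained by filling the layers $\Lambda_{-w},\dots,\Lambda_{-1}$ with rounds, and likewise $\Lambda_0,\dots,\Lambda_{w-1}$.
\end{definition}

The three monochromatic paths through $v\in\Lambda_0$ meet at the beginning and end of each block. We give these meeting points the \emph{label}~$v$.

Identify $\Lambda_0$ with $\Z^{r-1}$ by dropping a coordinate. A \emph{lower cell} is a translate of $\{0,1,2,3\}^{r-1}$ by an element of $4\Z^{r-1}$. An \emph{upper cell} is a translate of a lower cell by $(2,\dots,2)$. A lower cell and an upper cell that intersect have at least two points in common.

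\begin{lem}\label{control}
There are constants $w$ and~$m$, depending only on~$r$, with the following property. Let $\alpha$ be a product of even permutations of finitely many lower cells, and let $\beta$ be a product of even permutations of finitely many upper cells. We can flip disjoint hexagons of the stack of depth~$w$ so that:
\begin{enumerate}
\item the red paths permute the labels by $\alpha$ between $\Lambda_{-w}$ and $\Lambda_0$, and by $\beta$ between $\Lambda_0$ and~$\Lambda_w$;
\item the green and blue paths induce the identity on both halves.
\end{enumerate}
The hexagons lie in first layers of blocks, and their tails have labels within distance $m$ of the given cells. The same holds with any colour in place of red.
\end{lem}

\begin{proof}
Fix a triangle $T\subset\Lambda_0$ with triple~$I$, and an ordered pair of colours. Since $\varphi(d_0+d_1+d_2)=0$, the point with a given label has the same value of $\varphi$ at the start of all six blocks of a round that have triple~$I$. So one of these blocks has a hexagon whose flip permutes labels by $\alpha_T$ in the first colour and by $\alpha_T^{-1}$ in the second. The third colour is not affected.

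Let $\mathcal A$ be the group of finitely supported even permutations of $\Lambda_0$. The triangles form a connected hypergraph, so the $\alpha_T$ generate~$\mathcal A$. The subgroup of $\mathcal A^3$ generated by the above flips therefore has elements of the forms $(g,*,1)$ and $(h,1,*)$, for all $g,h\in\mathcal A$. Their commutator is $([g,h],1,1)$. Since $\mathcal A$ is perfect, the subgroup contains $\mathcal A\times1\times1$.

Up to translation, there are only finitely many even permutations of a cell. So each is realized by a word of bounded length in the flips, using only triangles within a bounded distance $m$ of the cell. One letter can be performed in each round. Divide the lower cells into boundedly many classes, so that cells in the same class are more than $2m$ apart. Treat the classes one after another, and treat all cells of a class simultaneously. Do the same for the upper cells.
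\end{proof}

\subsection{Sites}

\begin{notation}\label{constants}
Let $K$ be large in terms of $r$ and~$C$. Let $\sigma$ be an integer that is large in terms of $r$ and~$K$, and put $\rho=30r\sigma$. From now on, we assume that there is no relation of length $\le L$, where $L$ is large in terms of $K\rho$.

The \emph{site} with centre $u\in G$ consists of the $2w$ discs of radius $\rho$ centred at $u+ts_1$, for $-w\le t<w$. The map $v\mapsto u+\pi(v)$ copies the stack onto it. Let $\Omega\subset\Lambda_0$ be the union of the cells that meet $[-12\sigma,12\sigma]^{r-1}$, and put $\Omega_u=u+\pi(\Omega)$.
\end{notation}

\begin{lem}\label{funnel}
Suppose that a $1$-factor $f$ agrees with one colour of the stack on the site with centre~$u$. By flipping hexagons of the site, we can change $f$ to a $1$-factor $f'$ such that:
\begin{enumerate}
\item at most two cycles of $f'$ meet $\Omega_u$, and each of these passes within distance $\sigma$ of~$u$;
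\item every other cycle of $f'$ coincides, outside the site, with a cycle of $f$ that misses~$\Omega_u$.
\end{enumerate}
The flips do not change the number of cycles of a $1$-factor that agrees with another colour on the site.
\end{lem}

\begin{proof}
Let $\Omega'$ be the $m$-neighbourhood of $\Omega$ in~$\Lambda_0$. The monochromatic paths through $\Omega'$ stay in the site from layer $-w$ to layer $w-1$, and they contain all the hexagons we use. Let $\psi$ be the first-return map of $f$ to the copy of~$\Omega'$. Lemma~\ref{control} lets us replace $\psi$ by $\alpha\psi\beta$, where $\alpha$ and $\beta$ use the cells that make up~$\Omega$. The return maps of the other colours are unchanged. This proves (2) and the final sentence, for any choice of $\alpha$ and~$\beta$.

Let $Q$ be a cell, and let $x,y\in Q$ be distinct. Multiplying $\psi$ by transpositions of~$Q$, we can join all of the cycles that meet $Q$ into one. If the number of transpositions is odd, multiply also by $(x\;y)$. This splits the cycle into one through $x$ and one through~$y$. So, after multiplication by an even permutation of~$Q$, every cycle that meets $Q$ contains $x$ or~$y$. This works on either side of~$\psi$. We use the left for lower cells and the right for upper cells.

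The intersection graph of our cells is connected. Order them so that the last one contains~$0$ and every other one meets a later one. Apply the operation to each cell in turn, with $x$ and $y$ in a later cell if there is one. Until the last step, every cycle that meets $\Omega$ meets a cell that has not yet been treated. The last step gives~(1).
\end{proof}

Let $P$ be a maximal subset of $G$ whose points are at mutual distance greater than~$\sigma$.

\begin{lem}\label{place}
For $p\in P$ and $1\le b\le2r$, we can choose a site $\Sigma(p,b)$ with centre $p+ts_1$, where $0\le t\le\sigma$, so that the discs of all these sites remain pairwise disjoint when their radii are increased to~$K\rho$.
\end{lem}

\begin{proof}
Choose the sites one at a time. Enlarged sites for $p$ and $p'$ can meet only if $\dist(p,p')\le3K\rho$. By comparing volumes of balls, the number of such $p'$ is bounded in terms of $K$ and~$r$ alone. Since $L$ is large, all of these sites lift to $\Z^r$ near a lift of~$p$, and two of them are disjoint if their lifts occupy different layers. So each earlier site excludes fewer than $4w$ values of~$t$. Since $\sigma$ is large, some value remains.
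\end{proof}

\begin{prop}\label{join}
Fix $b$. Suppose that a $1$-factor $f$ has the correct sign, and agrees with one colour of the stack on $\Sigma(p,b)$ for all $p\in P$. Then flips in these sites turn $f$ into a hamiltonian cycle. They do not change the number of cycles of a $1$-factor that agrees with another colour on these sites.
\end{prop}

\begin{proof}
Any directed cycle that passes within distance $6\sigma$ of the centre $u$ of a site meets~$\Omega_u$. Indeed, it contains a vertex $u+\pi(v)$ with $|v|\le6\sigma$. Each step raises the layer by one, so by going at most $6\sigma$ steps forward or backward we reach $u+\pi(B(12\sigma))$.

Since $D$ is connected, we can list $P=\{p_1,\dots,p_n\}$ so that each $p_i$ with $i<n$ is within distance $2\sigma+1$ of a later point. Let $u_i$ be the centre of $\Sigma(p_i,b)$. Apply Lemma~\ref{funnel} at $u_1,\dots,u_n$ in turn.

We claim that, just before step~$i$, every cycle meets $\Omega_{u_j}$ for some $j\ge i$. This is true for $i=1$, since every vertex is within distance $2\sigma$ of some~$u_j$. After step $i<n$, a cycle that misses $\Omega_{u_i}$ meets a later $\Omega_{u_j}$ by Lemma~\ref{funnel}(2). A cycle that meets $\Omega_{u_i}$ passes within distance $\sigma$ of~$u_i$, hence within distance $5\sigma+1$ of a later~$u_j$. This proves the claim.

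So at most two cycles remain after step~$n$. Flipping a hexagon preserves the sign, so only one remains.
\end{proof}

\section{Cayley digraphs with at least four generators}\label{four}

\subsection{Changing signs locally}

Let $H$ be the hexagonal lattice $H_{\{1,2,3\}}$ in~$\Z^3$, coloured by $F_0,F_1,F_2$. Write $(x,y)$ for the face whose tails are $u+e_1,u+e_2,u+e_3$, where $(u_2,u_3)=(x,y)$. Its \emph{class} is $x-y$ modulo~$3$. Faces of classes $0$, $1$, and $2$ are bounded by $F_1\cup F_2$, by $F_0\cup F_1$, and by $F_0\cup F_2$, respectively. In Figure~\ref{gadgetfig}, the edges of direction~$3$ are vertical and point upward. Write $(x,y)|(x',y')$ for the edge between two faces.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \x/\y/\c in {1/0/35,0/1/35,2/1/12,3/-1/12}{
 \begin{scope}[shift={({\x+\y/2},{0.866*\y})}]
 \fill[black!\c] (30:.577)--(90:.577)--(150:.577)--(210:.577)--(270:.577)--(330:.577)--cycle;
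 \end{scope}}
\foreach \y/\a/\b in {-2/2/5,-1/1/5,0/0/5,1/-1/5,2/-1/4}{
 \foreach \x in {\a,...,\b}{
 \begin{scope}[shift={({\x+\y/2},{0.866*\y})}]
 \draw (30:.577)--(90:.577)--(150:.577)--(210:.577)--(270:.577)--(330:.577)--cycle;
 \node at (0,0) {\scriptsize $\x,\y$};
 \end{scope}}}
\foreach \x/\y in {1/0,0/1,1/1,2/1,3/1,4/1}{
 \begin{scope}[shift={({\x+\y/2},{0.866*\y})}]
 \draw[line width=3pt] (330:.577)--(30:.577);
 \end{scope}}
\end{tikzpicture}
\caption{The six marked edges (thick), the two faces under the circuit $Z$ (dark), and the two auxiliary faces (light).}\label{gadgetfig}
\end{figure}

\begin{notation}
\emph{Mark} the edge $(1,0)|(2,0)$, and the five edges $(x,1)|(x+1,1)$ with $0\le x\le4$. Project $H_{\{1,2,3,4\}}\subset\Z^4$ onto $H$ by $v\mapsto(v_1,v_2,v_3+v_4)$. Let $R$ be the subgraph consisting of all edges of directions $1$ and~$2$, the edges of direction~$4$ over marked edges, and the edges of direction~$3$ over unmarked edges.

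Then $R$ is a cubic graph that covers~$H$, and its complement $\overline R$ is a perfect matching that uses only directions $3$ and~$4$. The \emph{sheet} of a vertex is its coordinate~$v_4$. This increases by one along a marked edge, and is constant along the others. Let $\widetilde F_a$ be the lift of $F_a$ to~$R$.
\end{notation}

Traverse the faces of classes $1$ and~$2$ so that edges of $F_0$ go forward and the other edges go backward. The resulting change of sheet is $+1$ for $(1,0)$ and $(2,0)$, and is $-1$ for $(0,1)$ and $(5,1)$. Every other face, including each face of class~$0$, lifts to disjoint hexagons. In particular, $\widetilde F_1\cup\widetilde F_2$ is a union of disjoint hexagons.

\begin{lem}\label{euler}
For any finite set of edges of~$R$, some weighting of $R$ agrees with $\widetilde F_0$ on that set and equals $1/3$ on all but finitely many edges.
\end{lem}

\begin{proof}
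Take a large finite connected family of faces of classes $1$ and~$2$, containing all such faces near the origin. Their oriented boundaries can be combined into one closed walk. It traverses each edge of $F_0$ forward at most twice, and each other edge backward at most once, with equality near the origin. Its total change of sheet is~$0$, so it lifts to a closed walk in~$R$.

Add together the translates of this lift over a long interval of sheets, counting backward edges negatively. The result is a finitely supported flow~$z$. It takes values in $[0,2]$ on $\widetilde F_0$ and in $[-1,0]$ elsewhere, and equals $2$ or $-1$, respectively, on the given set. The required weighting is $(1+z)/3$.
\end{proof}

\begin{lem}\label{gadget}
The matching $\widetilde F_0$ can be modified on a fixed finite set of edges of~$R$ in either of the following ways.
\begin{enumerate}
\item Switch along a circuit of length~$12$. This changes the sign, and replaces six hexagons of the complement by one circuit of length~$36$.
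\item Change the sign, and replace nine hexagons of the complement by one circuit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The faces $(1,0)$ and $(0,1)$ share an edge of~$F_0$. Start on this edge, go around the first face, and then go around the second. This walk lifts to an alternating circuit $Z$ of length~$12$, because the shared edge is used on two different sheets. Three edges of $Z$ are in $\widetilde F_1$, on hexagons over $(0,0)$, $(1,1)$, and $(2,-1)$. Three are in $\widetilde F_2$, on hexagons over $(0,0)$, $(1,1)$, and $(-1,2)$.

These six hexagons are distinct. Indeed, the two edges of $Z$ over $(0,0)$ contain different lifts of one vertex of~$H$, and the same is true over $(1,1)$. So switching along $Z$ joins the six hexagons into one circuit.

(2) Choose $Z$ so that its $\widetilde F_1$-edge $e$ over $(1,0)|(2,-1)$ is on sheet~$0$. The next edge of $Z$ is marked, and takes us to sheet~$1$. We stay there until we descend the $\widetilde F_2$-edge $e'$ over $(0,1)|(1,1)$. So the lower end of $e'$ is on sheet~$0$.

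Flip the lifts of the faces $(3,-1)$ and $(2,1)$ whose bottom vertices are on sheet~$0$. These two hexagons have colours $\widetilde F_0$ and~$\widetilde F_1$, and are disjoint from each other and from~$Z$. The flips preserve the sign. They join the hexagons over
\[ (2,-1),\quad(4,-2),\quad(3,0),\quad(2,2),\quad(1,1) \]
whose bottom vertices are on sheet~$0$ into a single circuit $Y$ of the complement. The circuit $Y$ contains $e$ and~$e'$, and they still have different colours. So $Y-\{e,e'\}$ consists of a path joining their tails and a path joining their heads.

Now switch along~$Z$, which changes the sign. The other four hexagons met by $Z$ become parts of two paths. One runs from the tail of $e$ to the head of~$e'$, and the other from the tail of $e'$ to the head of~$e$. Together with the two pieces of~$Y$, they form a single circuit.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $r\ge4$}

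The sites $\Sigma(p,b)$ with $b\le r$ are reserved for the $b$th factor. From the remaining sites, choose $r$ discs $\Delta_1,\dots,\Delta_r$ for correcting signs. To each disc we assign a set $I$ of directions. For a disc in a reserved site, $I$ is the triple of the corresponding layer of the stack. For $\Delta_b$, we let $I=\{1,2,3,4\}$. Put $\rho_c=C^{r-c}\rho$, so that $\rho_0\le K\rho$ and $\rho_{r-2}\ge4\rho$.

We choose arc-disjoint $1$-factors $f_1,\dots,f_{r-2}$ in order. Let $D_c$ be what remains of $D$ after $f_1,\dots,f_{c-1}$ have been deleted. We require $f_c$ to agree with the following matchings on the discs, enlarged to radius~$\rho_c$. Here ``straight'' means that it uses a single direction outside~$I$ that has not been used on this disc before.
\begin{enumerate}
\item[(a)] On a disc of $\Sigma(p,b)$, it is straight if $c<\min(b,r-2)$. It agrees with the red arcs of the stack if $c=\min(b,r-2)$.
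\item[(b)] On $\Delta_b$, it is straight if $c<\min(b,r-3)$.
\item[(c)] On $\Delta_{r-2}$, $\Delta_{r-1}$, and $\Delta_r$, it agrees with $\overline R$ if $c=r-3$.
\end{enumerate}
We also require:
\begin{enumerate}
\item[(d)] If $c=\min(b,r-2)$, then near the centre of $\Delta_b$ it agrees with $\widetilde F_0$ on all of the hexagons and circuits used in Lemma~\ref{gadget}.
\end{enumerate}

To see that $f_c$ exists, start with the uniform weighting $1/(r-c+1)$ of~$D_c$. Consider a disc on which there is a requirement. Except in case (d) with $c=r-2$, all of the earlier factors are straight there. So $D_c$ coincides, out to radius $\rho_{c-1}$, with $H_J$ for some $J\supseteq I$. In cases (a), (b), and (c), Lemma~\ref{bubble}(2) produces the required weights.

In case (d) with $c\le r-3$, first produce the weighting that is $1/3$ on a copy of $R$ in each component of $H_{\{1,2,3,4\}}$. Lemma~\ref{bubble}(2) applies with the triple $\{1,3,4\}$, because this weighting is identically $1/3$ in direction~$2$. In case (d) with $c=r-2$, we already have this weighting, by~(c). In both cases, finish by using Lemma~\ref{euler}, whose support fits within radius~$\rho$.

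Each of these changes adds a flow whose tails lie in one enlarged disc, and these discs are disjoint. So the changes can be made simultaneously. Rounding gives~$f_c$.

If $c\le r-3$, we make $f_c$ hamiltonian before proceeding to $c+1$. Correct its sign, if necessary, by using Lemma~\ref{gadget}(1) in~$\Delta_c$. Then apply Proposition~\ref{join} with $b=c$. These changes use only arcs of~$D_c$, and they take place in discs on which later factors have no requirements.

Now let $c=r-2$. The complement of $f_{r-2}$ in $D_{r-2}$ is a union of disjoint circuits, and we let $n$ be their number. Make three adjustments:
\begin{itemize}
\item Use Lemma~\ref{gadget}(1) in $\Delta_{r-2}$, to create a circuit of length~$36$.
\item Use it again in $\Delta_{r-1}$, if necessary, to make $n\equiv|G|\pmod2$.
\item Use Lemma~\ref{gadget}(2) in $\Delta_r$, if necessary, to correct the sign of $f_{r-2}$. This does not change the parity of~$n$.
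\end{itemize}

Colour the circuits alternately, to obtain $f_{r-1}$ and~$f_r$. By (a), the green-blue hexagons that meet the sites with $r-2\le b\le r$ are among these circuits. So we may assume that $f_{r-1}$ is green and $f_r$ is blue on these sites. The permutation $f_r^{-1}f_{r-1}$ has $n$ cycles, so it is even. Thus the two factors have the same sign. If this sign is not correct, interchange their colours on the circuit of length~$36$.

Finally, apply Proposition~\ref{join} to $f_b$ for $b=r-2$, $r-1$, and~$r$. Each application makes one factor hamiltonian, and preserves the number of cycles of the other two.\qed

\section{Cayley digraphs with three generators}\label{three}

Assume $r=3$. Each component of the bipartite graph of $D$ is a hexagonal lattice on a torus, $\T=H/\Gamma$, where $\Gamma=\Lambda_0\cap\ker\pi$. The signs now have to be corrected globally.

\subsection{The sign of a matching}

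Draw $H$ with regular hexagons, and let $\vec e$ be the vector from the tail of $e$ to its head. For a weighting $x$ of~$\T$, let
\[ U(x)=3\sum_e x(e)\,\vec e\ \in\ \Gamma\otimes\R=H_1(\T;\R). \]
This is the homology class of the flow $3x-1$. If $M$ and $M'$ are perfect matchings, then $U(M)\in\Gamma$ and $U(M)-U(M')\in3\Gamma$. We say that $M$ has \emph{type~$0$} if $U(M)\in2\Gamma$, and \emph{type~$1$} otherwise.

Let $Z$ be an oriented circuit with $2\ell$ edges and homology class~$\gamma$. The third edge at a vertex of $Z$ is its \emph{spoke}. Let $\iota$ be the number of tails on $Z$ whose spoke is on the left, minus the number of heads whose spoke is on the left. The net amount of $3M-1$ that leaves $Z$ on the left is the intersection number $\gamma\cdot U(M)$. Hence $\gamma\cdot U(M)\equiv-\iota\pmod3$, and
\begin{equation}\label{flux}
\gamma\cdot U(M)=\begin{cases}-\iota&\text{if $M$ contains no spoke,}\\ 2\iota&\text{if $M$ contains every spoke.}\end{cases}
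\end{equation}
A spoke is on the left exactly where $Z$ turns right. The total turning is $\pm360^\circ$ if $Z$ is contractible, and is $0$ otherwise. So the number of left spokes is $\ell\mp3$ or~$\ell$, respectively. Therefore
\begin{equation}\label{turn}
\iota\equiv\ell\pmod2\quad\text{if and only if $Z$ is not contractible.}
\end{equation}

\begin{lem}\label{sign}
The permutation $M^{-1}M'$ of the tails of $\T$ is even if and only if $M$ and $M'$ have the same type.
\end{lem}

\begin{proof}
Consider a circuit of $M\mathbin{\triangle}M'$. None of its spokes is in~$M$. By \eqref{flux} and~\eqref{turn}, it contributes $+1$ to the sign if it is contractible, and contributes $(-1)^{1+\gamma\cdot U(M)}$ otherwise.

The noncontractible circuits are disjoint, so their classes are $\pm\gamma$ for a single primitive~$\gamma$. If there are $n$ of them, then $U(M')\equiv U(M)+n\gamma\pmod{2\Gamma}$. So the sign is $-1$ exactly when $n$ is odd and $U(M)\equiv0$ or $\gamma$ modulo $2\Gamma$. This is exactly when the types differ.
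\end{proof}

\subsection{Three matchings of the same type}

\begin{prop}\label{types}
For either type, $\T$ can be decomposed into three perfect matchings of that type, which agree with the red, green, and blue arcs on all of the discs of Lemma~\ref{place} that lie in~$\T$.
\end{prop}

\begin{proof}
We force a noncontractible circuit into the complement of the first matching, and use it to control all three types. In this proof, implied constants are absolute.

Redraw $H$ as a brick wall with vertex set~$\Z^2$. It has all of the horizontal unit edges, and a vertical edge from $(x,j)$ to $(x,j+1)$ whenever $x+j$ is even. The vertices with $x+j$ even are the tails. Choose $\rho'=O(C\rho)$ so that each disc, enlarged to radius $2C\rho$, lies within Euclidean distance $\rho'/2$ of its centre. Since $K$ and $L$ are large, the lifts of the centres to the plane are more than $2000\rho'$ apart.

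\step{1}{Choose a homology class.}
Let $\lambda_1\le\lambda_2$ be the successive minima of~$\Gamma$. Some element of $\Gamma$ is within distance $\lambda_2$ of $(200\lambda_2,0)$. Dividing it by a suitable positive integer gives a primitive $\gamma=(X,Y)\in\Gamma$ with $|Y|\le X/100$ and $X\le201\lambda_2$. Note that $X+Y$ is even.

The vertical spacing $W$ between the $\Gamma$-translates of the line $\R\gamma$ is the covolume of $\Gamma$ divided by~$X$. The covolume is at least $\lambda_1\lambda_2/2$, so $W\ge\lambda_1/402$. Since $L$ is large, both $X$ and $W$ are much larger than~$\rho'$.

\step{2}{Construct a circuit $Z$ of class $\gamma$ that avoids the discs.}
Start with the function $Yx/X$. For each lifted centre $(a,b)$ with $|b-Ya/X|\le4\rho'$, add
\[ \max\bigl(0,\;10\rho'-|x-a|/50\bigr). \]
These summands have disjoint supports. The resulting function $\zeta$ has slope at most $3/100$ in absolute value, and $\zeta(x+X)=\zeta(x)+Y$. Its graph is at distance at least $\rho'$ from every lifted centre.

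Choose an integer $n\equiv Y\pmod2$ with $20\le X/n\le21$. For $k\in\Z$, let $y_k$ be the integer that satisfies
\[ y_k\equiv k\pmod2\qquad\text{and}\qquad 0\le y_k-\zeta(kX/n)<2. \]
Then $y_k-y_{k-1}=\pm1$. Choose $x_k\in\{\lfloor kX/n\rfloor,\lfloor kX/n\rfloor+1\}$ so that $(x_k,y_{k-1})$ and $(x_k,y_k)$ are joined by an edge. Let $\widetilde Z$ be the path that uses these vertical edges, and otherwise runs horizontally to the right.

This path is $\gamma$-invariant, and stays within $O(1)$ of the graph of~$\zeta$. Its other $\Gamma$-translates are far away, so it projects to a circuit $Z$ of~$\T$ with $X+n$ edges. By~\eqref{turn}, we have $\iota\equiv(X+n)/2\pmod2$. There is room to change $n$ by~$2$, so we may assume that $\iota$ is congruent to the desired type modulo~$2$.

\step{3}{Find a matching of the plane that contains the spokes of $\widetilde Z$.}
For each $k$ and each row~$j$, match $(x_k,j)$ to its right neighbour if row $j$ is on the same side of the $k$th vertical edge as row $y_{k-1}$. Otherwise, match it to its left neighbour. The vertices that remain in columns $x_k\pm1$ form half-columns, which are perfectly matched by vertical edges. Match all other vertices vertically, too. This gives a $\gamma$-invariant perfect matching $N$ that contains every spoke of~$\widetilde Z$.

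Let $\theta=n/X$, and let $\omega_0$ be the weighting that is $\theta$ on horizontal edges and $1-2\theta$ on vertical edges. Write $N-\omega_0=\partial h_0$. We claim that $h_0$ varies by only $O(1)$ over the whole plane.

Between two consecutive rows, $N$ omits exactly one vertical edge for each~$k$. So the sum of $N-\omega_0$ over the vertical edges in a horizontal interval of length $t$ is
\[ \theta t-\#\{\,k\mid x_k\text{ is in the interval}\,\}+O(1)=O(1). \]
If we move vertically between two columns that are away from every~$x_k$, then the increments of $h_0$ are alternately $\theta$ and~$-\theta$. This proves the claim.

Since $h_0$ is bounded and $\partial h_0$ is $\gamma$-invariant, $h_0$ is $\gamma$-invariant. So $3N-1$ and $3\omega_0-1$ carry the same amount across a period of~$\widetilde Z$. This means that $\gamma\cdot U(\omega_0)=2\iota$.

\step{4}{Construct a weighting of $\T$.}
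Fix a perfect matching $M_0$ of~$\T$. We have $\gamma\cdot U(M_0)\equiv2\iota\pmod3$, and $\gamma$ is primitive. So there exists $U\in U(M_0)+3\Gamma$ with $\gamma\cdot U=2\iota$. Such a $U$ is congruent to $0$ or $\gamma$ modulo~$2\Gamma$, and we are free to add multiples of~$3\gamma$. We may therefore assume that $U\in2\Gamma$ if and only if the desired type is~$0$, and that $U=U(\omega_0)+t\gamma$ with $|t|\le6$.

Let $\omega$ be the constant weighting with $U(\omega)=U$. The number of tails of $\T$ is $XW/2$, so $\omega-\omega_0=O(1/W)$. In particular, $\omega\ge1/30$. Also, $\omega-\omega_0=\partial h_1$, where $h_1$ is an affine function with gradient $O(1/W)$. It is $\gamma$-invariant, because $\gamma\cdot(U-U(\omega_0))=0$. Since $\widetilde Z$ is within $O(\rho')$ of $\R\gamma$, we can normalize $h=h_0-h_1$ so that $|h|\le c_0$ on all faces that touch~$\widetilde Z$, where $c_0$ is absolute.

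Apply Lemma~\ref{splice} to $N-\omega=\partial h$, with $g=\max(0,c_0-d/30)$, where $d$ is the dual distance to those faces. The function $h'$ is $\gamma$-invariant and is supported within $O(1)$ of~$\widetilde Z$, so it descends to~$\T$. The weighting $\omega+\partial h'$ of $\T$ vanishes on~$Z$, and equals $\omega$ on the discs enlarged to radius $2C\rho$.

By Lemma~\ref{bubble}(1), we can change it to agree with the red arcs on all of the discs, out to radius~$2\rho$. Each change is the projection of a finitely supported flow in the plane, so is null-homologous. Thus the resulting weighting $x$ has $U(x)=U$.

\step{5}{Round without changing the homology class.}
In the plane, write $x-M_0=\partial k$. Since $U-U(M_0)\in3\Gamma$, translation by any element of $\Gamma$ changes $k$ by an integer constant. So $M_1=M_0+\partial\lfloor k\rfloor$ descends to~$\T$, and has $U(M_1)=U$. It is integer-valued and lies between $\lfloor x\rfloor$ and $\lceil x\rceil$. Hence it is a perfect matching of the desired type, which avoids $Z$ and is red on the discs.

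The circuits of its complement include $Z$ and the green-blue hexagons that meet the discs. Colour the circuits alternately, following the stack on these hexagons, to obtain $M_2$ and~$M_3$. By~\eqref{flux},
\[ \gamma\cdot U(M_2)=\gamma\cdot U(M_3)=-\iota. \]

If the desired type is~$1$, then $\iota$ is odd, so $M_2$ and $M_3$ have type~$1$. If it is~$0$, then $\iota$ is even, so $U(M_2)\equiv0$ or $\gamma$ modulo~$2\Gamma$. Interchanging the colours on $Z$ changes $U(M_2)$ by $\pm3\gamma$, so we may assume that $M_2$ has type~$0$. Since $U(M_1)+U(M_2)+U(M_3)=0$, so does~$M_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $r=3$]
Apply Proposition~\ref{types} to every component. This decomposes $D$ into three $1$-factors, and Lemma~\ref{sign} shows that they have the same sign. Changing the type on one component changes this common sign, so we may assume that it is correct. Now apply Proposition~\ref{join} to the three factors in turn, with $b=1,2,3$.
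\end{proof}

\section{Cartesian products and circulant digraphs}\label{apps}

We use the following standard observation. If each $X_i$ is decomposed into spanning subdigraphs $X_i^1,\dots,X_i^k$, then
\begin{equation}\label{pair}
X_1\cartprod\cdots\cartprod X_n\ \text{ is decomposed into the spanning subdigraphs }\ X_1^j\cartprod\cdots\cartprod X_n^j\quad(1\le j\le k).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{tori}]
Choose $L_0>\max\{\,L(r)\mid3\le r\le42\,\}$. Call a product of $r$ directed cycles of length $\ge L_0$ a \emph{long $r$-torus}. Its standard generators satisfy no relation of length less than~$L_0$. So Theorem~\ref{main} applies when $r\le42$.

For $r\ge43$, we use induction. Choose $t\in\{0,\dots,8\}$ with $t\equiv2r\pmod9$, and let
\[ k=\frac{r-2t}3\qquad\text{and}\qquad j=\frac{r+4t}9. \]
These are integers, with $k\ge9$ and $3j=k+2t$. So $j\ge\max(3,t)$. Write the given digraph as $X\cartprod Y\cartprod Y'$, where $X$ is a long $3j$-torus, and $Y$ and $Y'$ are long $k$-tori.

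The digraph $X$ is a product of three long $j$-tori. By induction and~\eqref{pair}, it decomposes into $j$ spanning long $3$-tori. Keep $t$ of them, and decompose the others into hamiltonian cycles. This divides $X$ into $t+3(j-t)=k$ parts. By induction, $Y$ and $Y'$ each decompose into $k$ hamiltonian cycles. So \eqref{pair} decomposes $X\cartprod Y\cartprod Y'$ into spanning long $3$-tori and $5$-tori, and each of these has a hamiltonian decomposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{products}]
By \eqref{pair}, the product decomposes into spanning long $r$-tori. Apply Corollary~\ref{tori} to each.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{circulants}]
A fixed relation of length at most $L=L(r)$ is satisfied by at most $Ln^{r-1}$ elements of $(\Z_n)^r$, and the number of such relations does not depend on~$n$. So $O(n^{r-1})$ of the $r$-tuples satisfy a short relation or have a repeated entry. The number of $r$-tuples that generate $\Z_n$ is $n^r\prod_{p\mid n}(1-p^{-r})\ge n^r/2$. Now apply Theorem~\ref{main}.
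\end{proof}

\end{document}
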